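\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BM}{{\mathbb B}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
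\newcommand{\sgn}{{\rm sgn}}
\newcommand{\hb}{{\rm b}}
\newcommand{\proof}{\noindent {\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$}

\begin{document}

\title{Generalized Connes-Chern characters from random half-spaces:\\
a short proof of the index theorem for weak invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prodan and Schulz-Baldes found a local formula for the Connes-Chern character of the Dirac cycle over a twisted crossed product $\Bb\rtimes_\xi^\theta\ZM^k$ and deduced index theorems for the weak invariants of topological insulators. We give a short, self-contained proof of these results. The phase of the Dirac operator is written as a Gaussian average of half-space projections, which reduces the geometric identity behind the local formula to a linear change of variables. The difference between the character and the local cocycle is then exhibited as the coboundary of the error term in the midpoint rule. One calculation gives the local formula for both even and odd $k$.
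\end{abstract}

\section{Introduction}

Let a unital C$^\ast$-algebra $\Bb$ carry an action of $\ZM^k$ and an invariant trace, and let $\Aa=\Bb\rtimes_\xi^\theta\ZM^k$ be a twisted crossed product. The Dirac operator built from the position operators on $\ZM^k$ defines a Kasparov cycle, and with it a numerical invariant through
\begin{equation}\label{eq-pairing}
K_k(\Aa)\,\times\, KK^k(\Aa,\Bb)\;\longrightarrow\;K_0(\Bb)\;\stackrel{\Tr}{\longrightarrow}\;\RM\;.
\end{equation}
The main theorem of Prodan and Schulz-Baldes \cite{PS} evaluates this invariant. It states that the Dirac cycle is finitely summable, that its generalized Connes-Chern character is represented by the local cocycle
\begin{equation}\label{eq-zeta}
\zeta(a_0,\ldots,a_k)\;=\;\Delta_k\sum_{\rho\in \mathfrak S_k}(-1)^\rho\;\Tt\big(a_0\,\partial_{\rho_1}a_1\cdots\partial_{\rho_k}a_k\big)\;,
\end{equation}
and that the pairing of $\zeta$ with $K$-theory is the trace of a $K_0(\Bb)$-valued Fredholm index. When $\Aa$ is the algebra of observables of a disordered crystal, these pairings are the weak topological invariants, whose range is thereby constrained.

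\vspace{.2cm}

The purpose of this note is to prove all of this by elementary means. The main difficulty lies in passing from the non-linear function $\widehat x=x/|x|$, which defines the Dirac phase, to the linear functions which define the derivations $\partial_j$. We handle it with the formula
\begin{equation}\label{eq-crofton}
\widehat x\;=\;\sqrt{2\pi}\;\,\EM\big[\,\omega\;\chi\big((\omega,x)>0\big)\big]\;,\qquad x\in\RM^k\setminus\{0\}\;,
\end{equation}
where $\omega$ is a standard Gaussian vector in $\RM^k$ and $\chi$ is the indicator function. To verify it, split $\omega$ into its components parallel and orthogonal to $x$; the second is independent of the first and has mean zero. By \eqref{eq-crofton}, a commutator with the Dirac phase is an average of commutators with half-space projections. Each matrix element of such a commutator, seen as a function of the position, is supported on a slab. Now $k$ slabs meet in a parallelepiped, whose signed volume is linear in each of the $k$ widths. This is where the local formula comes from.

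\section{Outline and relation to other works}

Section~\ref{sec-cycle} introduces the Dirac cycle and proves its summability (Theorem~\ref{th-sum}). Section~\ref{sec-index} expresses the index through the character (Theorem~\ref{th-pairing}). Section~\ref{sec-local} contains the new arguments and ends with the local formula and the index theorem (Theorem~\ref{th-local} and Corollary~\ref{co-index}). The weak invariants are treated in Section~\ref{sec-appl}. Together these give the results of Sections~7.3, 7.4 and the index and range theorems of Section~8.3 in the arXiv version of \cite{PS}, with two misprints corrected (Remark~\ref{re-const}). From the literature we use only the basic facts on crossed products, traces and the Fredholm index that are needed to state the theorem. They are recalled in Sections~\ref{sec-alg} and \ref{sec-mod}.

\vspace{.2cm}

The proof in \cite{PS} imports two substantial results. The first is the homotopy invariance of the Connes-Chern character, which allows one to average over a shift of the Dirac operator. The second is a geometric identity for the averaged kernel. For $k=2$ this is Connes' area formula \cite{Con}, used for the quantum Hall effect in \cite{BES}; a streamlined proof due to Colin de Verdi\`ere is given in \cite[Appendix~F]{AG}. The even and odd cases in higher dimension are due to \cite{PLB} and \cite{PSodd}, see also \cite{PSbook}. Their argument cuts a simplex into cones, compares the cones with spherical sectors, cancels the differences by a symmetry and counts the sectors with their orientations. A second proof of the index theorem, by Bourne and Schulz-Baldes \cite{BS}, evaluates the resolvent cocycle in the semifinite local index formula. Schulz-Baldes and Stoiber \cite{SS} extend the theorem to non-smooth symbols, a regime which is not part of \cite{PS} and is not considered here.

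\vspace{.2cm}

We keep from these works the idea of averaging over the shift, but need none of the results just mentioned. The geometric identity is proved from \eqref{eq-crofton} by one application of Fubini's theorem, which also supplies the integrability (Proposition~\ref{pr-geom}). It involves no decomposition of simplices, no cancellation and no asymptotics. Homotopy invariance is replaced by an explicit primitive (Proposition~\ref{pr-mid}).

\vspace{.2cm}

Formula \eqref{eq-crofton} is a classical identity of Crofton type, and the link between expected absolute determinants and volumes is also known \cite{Vit}. We are not aware of an earlier use of either in this problem. Cocycles built from a fixed family of half-spaces have been studied in \cite{KK,LT,MS}. The passage from cochains on a group to cyclic cochains goes back to \cite{Con,CM}, and its lattice version appears in \cite{LT,MS,Dro}. Section~\ref{sec-index} is a condensed form of known arguments: the parametrix formula of Calder\'on and Fedosov \cite{Cal,Fed}, the truncation used in \cite{Min,PS}, and Connes' computation of the pairing \cite{Con}.

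\section{The Dirac cycle of a twisted crossed product}
\label{sec-cycle}

\subsection{The algebra and its calculus}
\label{sec-alg}

Throughout, $k\geq1$ and $n=\lfloor k/2\rfloor$. We fix a unital C$^\ast$-algebra $\Bb$, an action $\xi$ of $\ZM^k$ on $\Bb$, a finite positive $\xi$-invariant trace $\Tt_\Bb$, and a real antisymmetric $k\times k$ matrix $\theta$.

\begin{definition}
The twisted crossed product $\Aa=\Bb\rtimes_\xi^\theta\ZM^k$ is the universal C$^\ast$-algebra generated by $\Bb$ and unitaries $u_x$, $x\in\ZM^k$, subject to $u_xu_y=e^{\imath(x,\theta y)}u_{x+y}$ and $u_xbu_x^\ast=\xi_x(b)$.
\end{definition}

Each $a\in\Aa$ has a Fourier series $\sum_q a^{(q)}$ with $a^{(q)}\in u_q\Bb$. The map $a\mapsto a^{(0)}$ is a conditional expectation onto $\Bb$, and $\Tt(a)=\Tt_\Bb(a^{(0)})$ is a trace on $\Aa$. The smooth subalgebra $\mathscr A$ consists of those $a$ for which $\|a^{(q)}\|$ decays faster than any power of $|q|$. It is a dense Fr\'echet subalgebra, stable under holomorphic functional calculus, and on it
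\begin{equation}\label{eq-calc}
(aa')^{(q)}\;=\;\sum_{q'\in\ZM^k}a^{(q-q')}\,a'^{(q')}\;,\qquad (\partial_ja)^{(q)}\;=\;-\imath\,q_j\,a^{(q)}\;.
\end{equation}

\begin{remark}{\rm The algebra $\Bb$ need not be separable, and $\Tt_\Bb$ need not be faithful or normalized. Replacing $\Bb$ by a matrix algebra over $\Bb$, all statements below apply to matrices over $\mathscr A$.}\hfill$\diamond$
\end{remark}

\subsection{Representation, trace and index}
\label{sec-mod}

Complete $\Aa$ in the $\Bb$-valued inner product $\langle a,a'\rangle=(a^\ast a')^{(0)}$. The $u_x$ form an orthonormal basis, so the result is the standard Hilbert module $\Hh_\Bb=\ell^2(\ZM^k)\otimes\Bb$. Left multiplication gives the representation $\eta$ of $\Aa$ used in \cite{PS}. Its matrix elements are
\begin{equation}\label{eq-rep}
\eta(a)_{x,y}\;=\;u_x^\ast\,a^{(x-y)}\,u_y\;\in\;\Bb\;.
\end{equation}
In products of matrix elements the unitaries cancel, so neither $\theta$ nor $\xi$ will appear again. On $E=\CM^l\otimes\Hh_\Bb$ we write $a$ for $1\otimes\eta(a)$.

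\vspace{.2cm}

Let $\BM(E)$ and $\KM(E)$ be the adjointable and the compact operators. An operator $T$ has matrix elements $T_{x,y}\in M_l(\CM)\otimes\Bb$. For $T\geq0$, the canonical trace \cite{LN} is
\begin{equation}\label{eq-trace}
\Tr(T)\;=\;\sum_{x\in\ZM^k}(\tr\otimes\Tt_\Bb)(T_{x,x})\;.
\end{equation}
Exchanging two sums of positive terms gives $\Tr(T^\ast T)=\Tr(TT^\ast)$. As for any trace on a C$^\ast$-algebra \cite[6.1.2]{Dix}, the span $\SM_1(E)$ of the positive operators of finite trace is therefore a two-sided ideal, $\Tr$ extends linearly to it, and $\Tr([T,T'])=0$ for $T\in\SM_1(E)$ and $T'\in\BM(E)$.

\begin{definition}[\cite{Min}, and \cite{WO} Chapter~17]
Let $T\in\BM(E)$ be invertible modulo $\KM(E)$. If $G$ is a compact perturbation of $T$ with closed range, and $\Pi$, $\Pi'$ are the projections onto the kernels of $G$, $G^\ast$, then the class
$$
\Ind(T)\;=\;[\Pi]_0-[\Pi']_0\;\in\;K_0(\KM(E))\;\cong\;K_0(\Bb)
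$$
does not depend on $G$ and is called the index of $T$. Its image under the map $K_0(\Bb)\to\RM$ induced by $\Tt_\Bb$ is $\Tr(\Ind(T))=\Tr(\Pi)-\Tr(\Pi')$.
\end{definition}

Next choose anticommuting self-adjoint unitaries $\gamma_1,\ldots,\gamma_k$ on $\CM^{2^n}$ and set
$$
\gamma(v)\;=\;\sum_jv_j\gamma_j\;,\qquad S\;=\;(-\imath)^n\gamma_1\cdots\gamma_k\;.
$$
Then $S^2=1$ and $S\gamma_j=(-1)^{k-1}\gamma_jS$. For even $k$, $S$ is the grading. For odd $k$ it is a sign, and we take the representation with $S=1$. In both cases
\begin{equation}\label{eq-cliff}
\tr\big(S\,\gamma(v_1)\cdots\gamma(v_k)\big)\;=\;(2\imath)^n\,\det(v_1,\ldots,v_k)\;.
\end{equation}
Indeed, if an index $j$ is missing from $i_1,\ldots,i_k$, conjugation by $\gamma_j$ changes the sign of $S\gamma_{i_1}\cdots\gamma_{i_k}$, so its trace vanishes. Otherwise this matrix is $\imath^n$ times the sign of the permutation.

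\begin{definition}
Let $E=\CM^{2^n}\otimes\Hh_\Bb$ and $x_0\in\RM^k$. The Dirac phase $F_{x_0}\in\BM(E)$ is the diagonal operator with entries $\gamma(\widehat{x+x_0})$, $x\in\ZM^k$, where $\widehat 0=(1,0,\ldots,0)$ by convention.
\end{definition}

\subsection{Summability}

For $r\geq0$, let $\Ww_r$ be the set of matrices $T$ such that, for every $m$,
$$
\|T_{x,y}\|\;\leq\;C_m\,(1+|x|)^{-r}\,(1+|x-y|)^{-m}\;.
$$

\begin{lemma}\label{le-W}
One has $\Ww_r\Ww_s\subset\Ww_{r+s}$, $\Ww_0\subset\BM(E)$, $\Ww_1\subset\KM(E)$ and $\Ww_{k+1}\subset\SM_1(E)$. If $T\in\Ww_r$, $T'\in\Ww_s$ and $r+s\geq k+1$, then $\Tr(TT')=\Tr(T'T)$.
\end{lemma}

\proof The first inclusion follows from $1+|x|\leq(1+|y|)(1+|x-y|)$. The diagonals of $T\in\Ww_0$ are adjointable operators with summable norms, which gives the second. Further $\Ww_r=W^r\Ww_0$, where $W$ is diagonal with entries $(1+|x|)^{-1}$. As $W$ is compact and $\Tr(W^{k+1})<\infty$, the other two inclusions follow. Finally, both traces equal the absolutely convergent sum $\sum_{x,y}(\tr\otimes\Tt_\Bb)(T_{x,y}T'_{y,x})$. \qed

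\begin{theorem}\label{th-sum}
The triple $(E,1\otimes\eta,F_{x_0})$ is a Kasparov cycle with $F_{x_0}^\ast=F_{x_0}$ and $F_{x_0}^2=1$. It is even with grading $S$ if $k$ is even, and odd if $k$ is odd. For $a\in\mathscr A$ and $x_0,x_0'\in\RM^k$,
$$
[F_{x_0},a]\;\in\;\Ww_1\;,\qquad F_{x_0}-F_{x_0'}\;\in\;\Ww_1\;.
$$
In particular, any product of at least $k+1$ such commutators lies in $\SM_1(E)$.
\end{theorem}

\proof For $x,y\in\RM^k$ one has $|x|\,|\widehat x-\widehat y|\leq|x-y|+\big||y|-|x|\big|\leq2|x-y|$ and $|\widehat x-\widehat y|\leq2$. Adding these,
\begin{equation}\label{eq-hat}
\|\gamma(\widehat x)-\gamma(\widehat y)\|\;=\;|\widehat x-\widehat y|\;\leq\;2\,\frac{1+|x-y|}{1+|x|}\;.
\end{equation}
Together with \eqref{eq-rep} this gives both memberships. By density, $[F_{x_0},a]$ is compact for all $a\in\Aa$. The algebraic relations are immediate, and the last claim follows from Lemma~\ref{le-W}. \qed

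\begin{definition}
The generalized Connes-Chern character of the Dirac cycle is the class, in the periodic cyclic cohomology of $\mathscr A$, of
$$
\tau_{x_0}(a_0,\ldots,a_k)\;=\;\Gamma_k\,\Tr\big(SF_{x_0}[F_{x_0},a_0]\cdots[F_{x_0},a_k]\big)\;.
$$
\end{definition}

That $\tau_{x_0}$ is a cyclic cocycle is part of Theorem~\ref{th-local}. The constants used here and below, including the volume $\beta_k$ of the unit ball in $\RM^k$, are
\begin{equation}\label{eq-const}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & \Gamma_k & \Lambda_k & \Delta_k & \beta_k\\ \hline
k=2n & \tfrac12(-1)^n\,n! & 1/n! & (2\pi\imath)^n & \pi^n/n!\\
k=2n+1 & (-1)^{n+1}2^{-n}\,k!! & 1/(2^{n+2}\,k!!) & -4\imath\,(2\pi\imath)^n & 2^{n+1}\pi^n/k!!
\end{array}
\end{equation}
In both rows,
\begin{equation}\label{eq-constrel}
2\,(-1)^k(2\imath)^n\,\Gamma_k\,\beta_k\;=\;\imath^k\Delta_k\;.
\end{equation}

\begin{remark}\label{re-const}
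{\rm The conventions are those of \cite{PS}, up to two misprints for odd $k$ in its arXiv version. First, the condition $\gamma_1\cdots\gamma_k=\imath^k$ printed there cannot hold for $k=1$, and $S=1$ is the choice which produces the stated $\Delta_k$. Second, the $\Lambda_k$ printed there is four times too large. For example, if $k=1$ and $\Bb=\CM$, then $\zeta(u_1^\ast,u_1)=-4$, while the unilateral shift has index $-1$.}\hfill$\diamond$
\end{remark}

\section{The index pairing}
\label{sec-index}

\begin{proposition}[Calder\'on-Fedosov formula]\label{pr-CF}
Let $T\in\BM(\CM^l\otimes\Hh_\Bb)$. Suppose that $A=1-T^\ast T$ and $A'=1-TT^\ast$ are compact and that $A^m,A'^m\in\SM_1$ for some $m\geq1$. Then
$$
\Tr\big(\Ind(T)\big)\;=\;\Tr(A^m)-\Tr(A'^m)\;.
$$
\end{proposition}

\proof Set $R=(1+A+\ldots+A^{m-1})T^\ast$. As $TA=A'T$, one has $RT=1-A^m$ and $TR=1-A'^m$. So $R$ inverts $T$ modulo the ideal $\Jj=\SM_1\cap\KM$, and the right-hand side of the claim is $\Tr([T,R])$.

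Let $\Pi\in\Jj$ be the projection onto a finite set of sites, so large that $\|(1-\Pi)A(1-\Pi)\|<1$. With $G=T(1-\Pi)$, the operator $G^\ast G+\Pi=1-(1-\Pi)A(1-\Pi)$ is invertible. Put $L=(G^\ast G+\Pi)^{-1}G^\ast$. Then $LG=1-\Pi$, and $GL$ is a projection with the same range as $G$. Hence $G$ has closed range, and the kernel projections of $G$ and $G^\ast$ are $\Pi$ and $\Pi'=1-GL$.

Modulo $\Jj$, we have $G=T$, and $L$ is a left inverse of this invertible element. Thus $L-R\in\Jj$ and $\Pi'\in\Jj$. It follows that
$$
[T,R]-(\Pi-\Pi')\;=\;[T,R]-[G,L]\;=\;[T-G,R]+[G,R-L]
$$
has trace zero. \qed

\vspace{.2cm}

For even $k$, write $F_{x_0}=\left(\begin{smallmatrix}0&U^\ast\\U&0\end{smallmatrix}\right)$ in the grading $S={\rm diag}(1,-1)$. For a projection $p$, the index of $pF_{x_0}p$ is by definition that of $T=pUp+1-p$. For odd $k$, put $P_{x_0}=\frac12(1+F_{x_0})$. For a unitary $u$, the index of $P_{x_0}uP_{x_0}$ is by definition that of $T=P_{x_0}uP_{x_0}+1-P_{x_0}$. These indices are the standard representatives of the product in \eqref{eq-pairing}.

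\begin{theorem}\label{th-pairing}
For a projection $p\in\mathscr A$ and a unitary $u\in\mathscr A$, the above indices exist, do not depend on $x_0$, and satisfy
\begin{align*}
\Tr\big(\Ind(pF_{x_0}p)\big)&\;=\;\Lambda_k\,\tau_{x_0}(p,\ldots,p)\;,&&k\mbox{ even}\;,\\
\Tr\big(\Ind(P_{x_0}uP_{x_0})\big)&\;=\;\Lambda_k\,\tau_{x_0}(u^\ast,u,\ldots,u^\ast,u)\;,&&k\mbox{ odd}\;.
\end{align*}
\end{theorem}

\proof By Theorem~\ref{th-sum}, a change of $x_0$ changes $T$ by a compact operator. We now drop the subscript $x_0$ and apply Proposition~\ref{pr-CF} with $m=n+1$. The formulas below show that its hypotheses hold, because $2m\geq k+1$. Note that $F$ anticommutes with every commutator $[F,a]$.

Let $k$ be even, $K=[F,p]$ and $\sigma=2p-1$. Then $\sigma$ anticommutes with $K$, and $A\oplus A'=p-pFpFp=-pK^2$. Therefore
$$
\Tr\big(\Ind(T)\big)\;=\;\tfrac12\,(-1)^{n+1}\,\Tr\big(S(1+\sigma)K^{k+2}\big)\;.
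$$
Conjugation by $F$ shows $\Tr(SK^{k+2})=0$. Further $\sigma K=\frac12(\sigma F\sigma-F)$ and $S\sigma F\sigma K^{k+1}=-\sigma\,SFK^{k+1}\sigma$, so that $\Tr(S\sigma K^{k+2})=-\Tr(SFK^{k+1})$. The claim follows since $\Lambda_k\Gamma_k=\frac12(-1)^n$.

Let $k$ be odd, $K=[F,u]$ and $K'=[F,u^\ast]$. Then $A=-\frac14PK'K$ and $A'=-\frac14PKK'$. As $PK=K(1-P)$ and $PK'=K'(1-P)$, Lemma~\ref{le-W} gives $\Tr(P(KK')^m)=\Tr((1-P)(K'K)^m)$. Therefore
$$
\Tr\big(\Ind(T)\big)\;=\;(-\tfrac14)^m\,\Tr\big(F(K'K)^m\big)\;,
$$
and the claim follows since $\Lambda_k\Gamma_k=(-\frac14)^m$. \qed

\section{The local formula}
\label{sec-local}

\subsection{Reduction to cochains on the lattice}

For a tuple $y=(y_0,\ldots,y_j)$ of points in $\RM^k$ and $x\in\RM^k$, we write $y+x=(y_0+x,\ldots,y_j+x)$. The coboundary of a function of such tuples is
$$
(\delta c)(y_0,\ldots,y_{j+1})\;=\;\sum_{i=0}^{j+1}(-1)^i\,c(y_0,\ldots,y_{i-1},y_{i+1},\ldots,y_{j+1})\;.
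$$

\begin{definition}
A lattice $j$-cochain is an antisymmetric function $c$ on $(\ZM^k)^{j+1}$ which is invariant under $y\mapsto y+x$, $x\in\ZM^k$, and polynomially bounded in the differences $y_i-y_0$. It defines the continuous multilinear form on $\mathscr A$
\begin{equation}\label{eq-phi}
\varphi_c(a_0,\ldots,a_j)\;=\;\sum_{y\in(\ZM^k)^{j+1}/\ZM^k}c(y)\;\Tt\big(a_0^{(y_j-y_0)}a_1^{(y_0-y_1)}\cdots a_j^{(y_{j-1}-y_j)}\big)\;.
\end{equation}
\end{definition}

\begin{lemma}\label{le-cyc}
The form $\varphi_c$ is cyclic, and its Hochschild coboundary is $\hb\varphi_c=\varphi_{\delta c}$.
\end{lemma}

\proof As $\Tt$ is a trace, a cyclic shift of the $a_i$ amounts to a cyclic shift of the $y_i$, which multiplies $c$ by $(-1)^j$. The $i$-th term of $\hb\varphi_c(a_0,\ldots,a_{j+1})$ contains the product $a_ia_{i+1}$, where $a_{j+2}=a_0$. Expanding this product by \eqref{eq-calc} inserts a summation variable $y_i$ on which $c$ does not depend. This gives the $i$-th term of $\varphi_{\delta c}$. \qed

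\vspace{.2cm}

The two functions to be compared are, for $y=(y_0,\ldots,y_k)$,
$$
D(y)\;=\;\det(y_1-y_0,\ldots,y_k-y_{k-1})\;,\qquad V(y)\;=\;D(\widehat y_0,\ldots,\widehat y_k)\;.
$$
Column operations and multilinearity give $D=\delta\det$. So $D$ and $V$ are antisymmetric, $\delta D=0$, and
\begin{equation}\label{eq-g}
V\;=\;\delta g\;,\qquad g(y_1,\ldots,y_k)\;=\;\det(\widehat y_1,\ldots,\widehat y_k)\;.
\end{equation}

\begin{proposition}\label{pr-red}
The series $c_{x_0}(y)=\sum_{x\in x_0+\ZM^k}V(y+x)$ converges absolutely and defines a lattice $k$-cochain. Moreover,
$$
\zeta\;=\;\imath^k\Delta_k\;\varphi_D\;,\qquad \tau_{x_0}\;=\;\imath^k\Delta_k\,\beta_k^{-1}\;\varphi_{c_{x_0}}\;.
$$
\end{proposition}

\proof By \eqref{eq-calc}, applying $\partial_j$ to $a_i$ multiplies $a_i^{(y_{i-1}-y_i)}$ by $\imath\,(y_i-y_{i-1})_j$. The sum over permutations in \eqref{eq-zeta} thus produces $\imath^kD(y)$, which is the first formula.

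Next let $f_i=\gamma(\widehat{y_i+x_0})$ and $w=(f_0-f_1)\cdots(f_{k-1}-f_k)$. From $f_i^2=1$ one gets $f_{i-1}(f_{i-1}-f_i)=-(f_{i-1}-f_i)f_i$, and so $f_0w=(-1)^kwf_k$. Since also $f_kSf_k=(-1)^{k-1}S$, it follows that $\tr(Sf_kf_0w)=-\tr(Sw)$. With \eqref{eq-cliff},
\begin{equation}\label{eq-kernel}
\tr\big(Sf_k(f_k-f_0)\,w\big)\;=\;2\,\tr(Sw)\;=\;2\,(-1)^k(2\imath)^n\;V(y+x_0)\;.
\end{equation}
The left-hand side contains $k+1$ differences. By \eqref{eq-hat}, $|V(y+x)|$ is therefore at most $(1+|y_0+x|)^{-k-1}$ times a polynomial in the $|y_i-y_0|$. This proves the claim on $c_{x_0}$. Writing out the trace with \eqref{eq-rep} and \eqref{eq-trace} gives the absolutely convergent sum
$$
\tau_{x_0}(a_0,\ldots,a_k)\;=\;\Gamma_k\sum_{y\in(\ZM^k)^{k+1}}\tr\big(Sf_k(f_k-f_0)\,w\big)\;\Tt\big(a_0^{(y_k-y_0)}a_1^{(y_0-y_1)}\cdots a_k^{(y_{k-1}-y_k)}\big)\;.
$$
Now insert \eqref{eq-kernel}, collect the translates of each $y$, and use \eqref{eq-constrel}. \qed

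\subsection{The geometric identity}

\begin{proposition}\label{pr-geom}
Let $y_0,\ldots,y_k\in\RM^k$ and $v_i=y_i-y_{i-1}$. Then
$$
\int_{\RM^k}|V(y+x)|\,dx\;\leq\;2^k\,|v_1|\cdots|v_k|\;,\qquad\int_{\RM^k}V(y+x)\,dx\;=\;\beta_k\,D(y)\;.
$$
\end{proposition}

\proof Let $\omega_1,\ldots,\omega_k$ be independent standard Gaussian vectors, and let $M$ be the matrix with these columns. Apply \eqref{eq-crofton} with $\omega_i$ in the $i$-th column of $V$. For almost all $x$,
$$
V(y+x)\;=\;(2\pi)^{\frac k2}\;\EM\Big[\det(M)\prod_{i=1}^ks_i\big((\omega_i,x)\big)\Big]\;,
$$
where $s_i(t)=\chi\big(t+(\omega_i,y_i)>0\big)-\chi\big(t+(\omega_i,y_{i-1})>0\big)$. Up to sign, $s_i$ is the indicator function of an interval, and $\int s_i(t)\,dt=(\omega_i,v_i)$.

Integrate over $x$ first, in the coordinates $t_i=(\omega_i,x)$. The Jacobian $|\det(M)|^{-1}$ cancels the modulus of the determinant. Taking absolute values gives the bound $(2\pi)^{\frac k2}\prod_i\EM|(\omega_i,v_i)|=2^k\prod_i|v_i|$. So Fubini's theorem applies, and
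$$
\int_{\RM^k}V(y+x)\,dx\;=\;(2\pi)^{\frac k2}\;\EM\Big[\sgn(\det M)\prod_{i=1}^k(\omega_i,v_i)\Big]\;=\;\frac{(2\pi)^{\frac k2}}{k!}\;\EM|\det M|\;\,D(y)\;.
$$
The second equality follows by averaging over the permutations of the $\omega_i$, since $\det\big((\omega_i,v_j)\big)_{i,j}=\det(M)\,D(y)$.

It remains to identify the constant. The volume $|\det M|$ is the product of the distances of each $\omega_i$ from the span of its predecessors. Hence $\EM|\det M|=\mu_1\cdots\mu_k$, where $\mu_j$ is the mean length of a standard Gaussian vector in $\RM^j$. The mean of $|x_1|$ over the unit sphere of $\RM^j$ is $2\beta_{j-1}/(j\beta_j)$, with $\beta_0=1$, as one sees by projecting both hemispheres onto the equatorial ball. Multiplied by $\mu_j$, it gives the mean modulus $\sqrt{2/\pi}$ of one Gaussian coordinate. Thus $\mu_j=j\beta_j/(\sqrt{2\pi}\,\beta_{j-1})$, and the product telescopes to $\EM|\det M|=(2\pi)^{-\frac k2}\,k!\,\beta_k$. \qed

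\subsection{From the lattice sum to the integral}

The cochain $c_{x_0}$ is the midpoint approximation of the integral just computed. As $V=\delta g$, the error should be the coboundary of the corresponding error for $g$. The next result confirms this, even though $g$ itself need not be integrable.

\begin{proposition}\label{pr-mid}
Let $Q=[-\frac12,\frac12]^k$ and $y=(y_1,\ldots,y_k)$. The series
$$
e_{x_0}(y)\;=\;\sum_{x\in x_0+\ZM^k}\Big(g(y+x)-\int_Qg(y+x+s)\,ds\Big)
$$
converges absolutely and defines a lattice $(k-1)$-cochain with $\delta e_{x_0}=c_{x_0}-\beta_kD$.
\end{proposition}

\proof Put $z=y_1+x$, $w_i=y_i-y_1$ and $R=\sqrt k+\max_i|w_i|$. Below, $C$ denotes constants depending only on $k$. There are at most $CR^k$ terms with $|z|<2R$, each of modulus at most $2$. For $|z|\geq2R$,
$$
g(y+x)\;=\;\det(z,w_2,\ldots,w_k)\;\prod_{i=1}^k|z+w_i|^{-1}\;,
$$
and the same formula holds on the cube $z+Q$. The first factor is linear in $z$, with gradient at most $R^{k-1}$. The derivatives of order $l\leq2$ of the second factor are at most $C|z|^{-k-l}$ on this cube. Hence the second derivatives of the product are at most $CR^{k-1}|z|^{-k-1}$ there. The linear Taylor term integrates to zero over $Q$, so the term of the series obeys the same bound. The series thus converges absolutely and $|e_{x_0}(y)|\leq CR^k$.

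Antisymmetry and translation invariance are clear. Applying $\delta$ term by term and using \eqref{eq-g} gives $c_{x_0}-\int_{\RM^k}V(\,\cdot+x)\,dx$, which is $c_{x_0}-\beta_kD$ by Proposition~\ref{pr-geom}. \qed

\begin{theorem}[Local formula]\label{th-local}
For all $k\geq1$ and $x_0\in\RM^k$, the forms $\tau_{x_0}$ and $\zeta$ are continuous cyclic cocycles on $\mathscr A$, and
$$
\int_{[0,1]^k}\tau_{x_0}\,dx_0\;=\;\zeta\;,\qquad\tau_{x_0}\;=\;\zeta+\hb\psi_{x_0}\;,
$$
where $\psi_{x_0}=\imath^k\Delta_k\beta_k^{-1}\varphi_{e_{x_0}}$ is a continuous cyclic cochain. In particular, the generalized Connes-Chern characters of all the Dirac cycles coincide and are represented by the local cocycle \eqref{eq-zeta}.
\end{theorem}

\proof Proposition~\ref{pr-geom} gives $\int_{[0,1]^k}c_{x_0}\,dx_0=\beta_kD$, and its bound allows one to exchange this integral with the sum in \eqref{eq-phi}. The first identity now follows from Proposition~\ref{pr-red}. The second follows from Propositions~\ref{pr-red} and \ref{pr-mid} and Lemma~\ref{le-cyc}. As $\delta D=0$, the same lemma shows that $\zeta$ is a cyclic cocycle, and hence so is $\tau_{x_0}$. \qed

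\begin{corollary}[Index theorem]\label{co-index}
For every $x_0\in\RM^k$, every projection $p$ and every unitary $u$ in a matrix algebra over $\mathscr A$,
\begin{align*}
\Lambda_k\,\zeta(p,\ldots,p)&\;=\;\Tr\big(\Ind(pF_{x_0}p)\big)\;,&&k\mbox{ even}\;,\\
\Lambda_k\,\zeta(u^\ast,u,\ldots,u^\ast,u)&\;=\;\Tr\big(\Ind(P_{x_0}uP_{x_0})\big)\;,&&k\mbox{ odd}\;.
\end{align*}
\end{corollary}

\proof The indices in Theorem~\ref{th-pairing} do not depend on $x_0$. Integrate its formulas over $x_0\in[0,1]^k$ and use Theorem~\ref{th-local}. \qed

\begin{remark}{\rm The corollary uses only the first identity of Theorem~\ref{th-local}. A reader interested only in the index theorem can therefore skip Lemma~\ref{le-cyc} and Proposition~\ref{pr-mid}.}\hfill$\diamond$
\end{remark}

\section{Application to topological insulators}
\label{sec-appl}

Let $\Omega$ be a compact space of disorder configurations, with a $\ZM^d$-action and an invariant probability measure $\PM$. The observables of a homogeneous crystal in a constant magnetic field form a twisted crossed product $\Aa_d=C(\Omega,M_N(\CM))\rtimes^\phi\ZM^d$. It carries the trace $\Tt$ induced by $\int d\PM\,\tr$ and derivations $\partial_1,\ldots,\partial_d$. For a non-empty $I\subset\{1,\ldots,d\}$, let $\zeta_I$ be the cocycle \eqref{eq-zeta} formed with the $k=|I|$ derivations $\partial_i$, $i\in I$.

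\vspace{.2cm}

Let $h\in\Aa_d$ be a Hamiltonian of finite hopping range with the Fermi level in a spectral gap. Its Fermi projection $p_F$ is a Riesz projection and hence smooth. If $h$ has a chiral symmetry and the Fermi level is $0$, the off-diagonal block $u_F$ of $1-2p_F$ is a smooth unitary, with $N$ replaced by half the fiber dimension. The topological invariants are $\zeta_I(p_F,\ldots,p_F)$ for even $|I|$ and $\zeta_I(u_F^\ast,u_F,\ldots,u_F^\ast,u_F)$ for odd $|I|$. They are called weak if $|I|<d$.

\begin{theorem}[Index formula and range of the weak invariants]
Let $\Aa_j\subset\Aa_d$, $j=d-k$, be generated by $C(\Omega,M_N(\CM))$ and the translations in the directions outside $I$. Then $\zeta_I$ represents the generalized Connes-Chern character of the Dirac cycle with coefficients in $\Bb=\Aa_j$, and
\begin{align*}
\Lambda_k\,\zeta_I(p_F,\ldots,p_F)&\;=\;\Tr\big(\Ind(p_FF_{x_0}p_F)\big)\;,&&|I|\mbox{ even}\;,\\
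\Lambda_k\,\zeta_I(u_F^\ast,u_F,\ldots,u_F^\ast,u_F)&\;=\;\Tr\big(\Ind(P_{x_0}u_FP_{x_0})\big)\;,&&|I|\mbox{ odd}\;.
\end{align*}
In both cases the invariant lies in $\Lambda_k^{-1}\,\Tr(K_0(\Aa_j))\subset\Tr(K_0(\Aa_j))$.
\end{theorem}

\proof The translations in the directions of $I$ normalize $\Aa_j$ and commute with each other up to scalars. Conjugation by them therefore defines an action $\xi$ of $\ZM^k$ on $\Aa_j$. Comparing generators and relations gives $\Aa_d=\Aa_j\rtimes_\xi^\theta\ZM^k$, where $\theta$ is the $I\times I$ block of $\phi$. The restriction of $\Tt$ to $\Aa_j$ is $\xi$-invariant and induces $\Tt$. The derivations \eqref{eq-calc} are the $\partial_i$ with $i\in I$, and smooth elements of $\Aa_d$ belong to $\mathscr A$. So $\zeta_I=\zeta$, and Theorem~\ref{th-local} and Corollary~\ref{co-index} apply. The last claim holds because the indices lie in $K_0(\Aa_j)$ and $\Lambda_k^{-1}$ is an integer. \qed

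\end{document}
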